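\documentclass[a4paper,11pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\e}{\overline{\mathfrak{e}}}
\newcommand{\Root}{\mathfrak{R}}
\newcommand{\Map}{\mathfrak{M}_\infty}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\su}{\mathsf{s}}
\newcommand{\un}{\mathsf{u}}

\title{The slowest way to peel a random planar map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest probability, over all peeling algorithms, that the root-edge of an infinite critical Boltzmann planar map is still exposed after $n$ steps. For bounded face-degrees, Curien and Marzouk bounded it by $n^{-2c_0/3+o(1)}$ with $c_0\approx0.128$. We show that it is equivalent to a constant times $n^{-2c/3}$ with
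\[c\approx 0.221,\]
as soon as the degree of the root-face has finite mean, and we find the exact exponent for maps with large faces. For bipartite maps, peeling opposite the root is optimal for every $n$. We also prove a bound valid for every critical weight sequence, whose exponent $(4-\pi)/(4+\pi)$ is optimal in this generality. As an application, every peeling process discovers the whole map, with no assumption on the tail of the face-degrees.
\end{abstract}

\section{Introduction}

A peeling process reveals a random planar map one edge at a time. The method goes back to Watabiki~\cite{Wat} and Angel~\cite{Ang}, and we use the version due to Budd~\cite{Budd}. It produces an increasing sequence of sub-maps
\[\e_0\subset\e_1\subset\dots\subset\Map,\]
each with a single hole, whose boundary is denoted by $\partial\e_n$. At each step an \emph{algorithm} $\Alg$ picks an edge of $\partial\e_n$, one looks at what lies behind it, and any finite region which gets enclosed is filled in. The algorithm may use the past of the exploration and independent randomness, but not the unexplored part of the map.

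Throughout, $\q=(q_k)_{k\ge1}$ is an admissible and critical sequence of face weights in the sense of~\cite{MM,Budd}, with $q_k>0$ for some $k\ge3$, and $\Map$ is the associated infinite Boltzmann map~\cite{BS,Ste}. The sequence need not be finitely supported, nor \emph{bipartite} (supported by even integers). We ask for how long an algorithm can keep a side of the root-edge $\Root$ on the boundary, and so we consider
\[\su_n=\sup_{\Alg}\P(\Root\in\partial\e_n).\]
Curien \& Marzouk~\cite[Theorem~1]{CM} proved that if the face-degrees are bounded, then $\su_n\le n^{-2c_0/3+o(1)}$ for an explicit $c_0\approx0.128$. They predicted the same bound for all generic weights and mentioned that their method can be adapted to large faces. Their later work~\cite{CMround} describes the typical shape of $\e_n$ for bipartite stable maps, but we know of no improvement of this bound.

Our hypotheses are expressed through the degree $D$ of the face on the right of the root-edge of $\Map$. Put
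\[T(p)=\E[1\wedge (D/p)],\qquad p>0.\]
We say that $\q$ has \emph{type} $a\in[\frac32,\frac52]$ if $T$ is regularly varying at infinity with index $\frac32-a$. The \emph{generic} case $\E[D]<\infty$ has type $\frac52$; it contains all bounded-degree models, such as the uniform infinite triangulation and quadrangulation. The maps with large faces of~\cite{LGM,BC} have type $a\in(\frac32,\frac52)$.

\begin{thm}[The exact rate]\label{thm:exact}
\leavevmode
\begin{enumerate}
\item If $\E[D]<\infty$, then there exists $C\in(0,\infty)$ such that as $n\to\infty$,
\[\su_n\sim C\,n^{-2c/3},\]
where $c\approx0.221$ is the solution in $(0,1)$ to
\[\frac{2\pi}{3}=\int_0^1x^{c-1}(1-x)^{1/2}\d x\cdot\int_0^{1/2}x^{c+1/2}(1-x)^{-5/2}\d x.\]
\item If $\q$ has type $a\in(\frac32,\frac52]$, then $\su_n$ is regularly varying with index $-c_a/(a-1)$, where $c_a$ is the unique solution $z\in(0,a-\frac32)$ to
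\begin{equation}\label{eq:ca}
\int_0^{1/2}\frac{x^{z+1/2}}{(1-x)^{a}}\d x=\sin(\pi z)\int_0^\infty\frac{x^{z+1/2}}{(1+x)^{a}}\d x .
\end{equation}
If moreover $a<\frac52$ and $\P(D>x)=C'x^{3/2-a}(1+O(x^{-\eta}))$ for some $C',\eta>0$, then $\su_n\sim Cn^{-c_a/(a-1)}$ for some $C\in(0,\infty)$.
\end{enumerate}
The same statements hold for $\P(\Root\in\partial\e_n)$ under the antipodal algorithm of Section~\ref{sec:slowest}, which peels opposite the root-edge. For every bipartite $\q$, this algorithm attains $\su_n$ for all $n$.
\end{thm}

The equation for $c_0$ in~\cite{CM} has $4\pi/3$ in place of $2\pi/3$. It is stated there that $c_0$ is attained by peeling opposite the root-edge. Theorem~\ref{thm:exact} shows that this is not so, although the upper bound of~\cite{CM} is correct. That bound grants the root a chance $1/2$ to survive each step which removes more than half of the boundary. When one peels opposite the root, such a step swallows it on whichever side it occurs. One can only earn a chance by peeling closer to the root, and we shall see that this costs more than it brings.

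When $T$ is irregular one should not expect a power law. There is nonetheless a bound which holds for all weights. The function $t(p)=\sqrt p/T(p)$ is continuous and increasing; it will be the number of steps needed, in order of magnitude, to swallow half of a boundary of length $p$. We define $p_n$ by $t(p_n)=n$. Note that $n^{2/3}\le p_n\le n^2$ and that $T(p_n)\to0$.

\begin{thm}[The optimal universal bound]\label{thm:univ}
For every critical weight sequence $\q$ there exists $C<\infty$ such that for all $n\ge1$,
\[\su_n\le C\,T(p_n)^{\sigma},\qquad\text{where}\qquad\sigma=\frac{4-\pi}{4+\pi}.\]
The exponent cannot be increased: if $\q$ has type $\frac32$, then $\su_n=T(p_n)^{\sigma+o(1)}$.
\end{thm}

\paragraph{Application.}
Budd~\cite[Section~2]{Budd} expected every peeling process of $\Map$ to discover the whole map. This was proved for uniform models in~\cite{CLG}, and for bipartite generic and stable maps in~\cite[Corollary~27]{Peccot} and~\cite{CMround}. We obtain the general case.

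\begin{prop}\label{prop:appli}
For every critical $\q$ and every algorithm, $\bigcup_n\e_n=\Map$ almost surely. Moreover, $\su_n=O(n^{-\varepsilon})$ for some $\varepsilon>0$ if and only if $D$ has a finite moment of some positive order.
\end{prop}

Let us indicate what we borrow. The use of the jumps which halve the perimeter, and of the Lamperti representation to compute an exponent, comes from~\cite{CM}. Surviving the antipodal algorithm essentially means that the infinite part of the map always lies in the \emph{locally largest} cycle of~\cite{BCK,BBCK}. The Wiener--Hopf factorisation of the peeling walk, which we rederive in Lemma~\ref{lem:WH}, was used in~\cite{BuddOn,Kam}. The main new ingredients are the optimisation over algorithms in Section~\ref{sec:slowest} and the comparison argument for the Green function in Section~\ref{sec:general}, which needs no scaling limit.

\section{Peeling estimates}

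We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ depending only on $\q$, and $f\asymp g$ if $f\lesssim g\lesssim f$. We refer to~\cite{BGT} for Karamata's theorems and Potter's bounds. We set
\[\kappa=\frac1\pi\int_0^{1/2}\frac{x^{1/2}}{(1-x)^{3/2}}\d x=\frac2\pi-\frac12,\qquad\text{so that}\qquad\sigma=\frac{\kappa}{1+\kappa}.\]
Three independent auxiliary variables will be used throughout: $B$ has the law $\mathrm{Beta}(1,\frac12)$, $G$ has the law $\mathrm{Gamma}(\frac32)$, and $X$ has density $(\pi\kappa)^{-1}x^{1/2}(1-x)^{-3/2}$ on $(0,\frac12)$. We put $Z=G/(1-X)$.

\subsection{The perimeter process}

A peeling step either attaches a new face to the peel edge, or it is a \emph{gluing}: the peel edge is identified with another boundary edge, and the finite hole thus created on its left or on its right is filled in. Let $\un=2$ if $\q$ is bipartite and $\un=1$ otherwise, and put $P_n=|\partial\e_n|/\un$. The boundary of $\e_0$ consists of the two sides of $\Root$, so $P_0=2/\un$. We write $\P_p$ for an exploration started from a boundary of length $\un p$.

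\begin{lem}[Budd~\cite{Budd}]\label{lem:budd}
There exist $r\in(-1,1)$ and a law $\nu$ on $\Z$, which charges every $k\le-2$ and some $k\ge1$, with the following properties. Define $h_0$ and $h$ on $\Z$ by
\[\sum_{k}h_0(k)z^k=\frac1{\sqrt{(1-z)(1+rz)}}\qquad\text{and}\qquad h(p)=\sum_{k<p}h_0(k),\]
with $h_0(k)=0$ for $k<0$. Then $h_0(k)>0$ for $k\ge0$, and both functions are $\nu$-harmonic at every $p\ge1$. Given the past and the peel edge, $P$ jumps from $p$ to $m$ with probability $\nu(m-p)h(m)/h(p)$; it is the $\nu$-walk conditioned to stay positive. The step is a gluing if and only if $\un(m-p)\le-2$, and both sides are then equally likely.
\end{lem}

Bipartite weights correspond to $r=1$ in~\cite{Budd}; since we halve the perimeter, they have $r=0$ here. The first step always reveals a face, and
\begin{equation}\label{eq:D}
\P(D=\un k+2)=\nu(k)h(k+P_0)/h(P_0).
\end{equation}
Let $\omega(k)$ be the coefficient of $z^k$ in $\sqrt{(1-z)(1+rz)}$. As $|r|<1$, singularity analysis at $z=1$ gives
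\begin{equation}\label{eq:sing}
h_0(k)=\frac{1+O(1/k)}{\sqrt{\pi(1+r)k}},\qquad
\omega(k+1)-\omega(k)=\frac{3\sqrt{1+r}}{4\sqrt\pi}\,k^{-5/2}(1+O(1/k)).
\end{equation}
Applied to $(1-z)^{5/2}(1+rz)^{1/2}$, it also shows that $\omega(k+1)-\omega(k)$ is eventually decreasing. When $r=0$ this sequence decreases from $k=1$ on, since the coefficients of order at least $3$ of $(1-z)^{5/2}$ are negative.

Our test functions will be of the form
\[I\varphi(p)=\sum_{j=1}^ph_0(p-j)\varphi(j),\]
with $I\varphi(p)=0$ for $p\le0$. Note that $I1=h$, so $I\varphi(p)/h(p)$ is an average of $\varphi(1),\dots,\varphi(p)$.

\begin{lem}\label{lem:WH}
The formula $\P(H=l)=\sum_k\nu(k)h_0(k-l)$, $l\ge0$, defines a random variable $H$, not identically zero. For every $\varphi$ which is bounded or non-negative, and every $p\ge1$,
\begin{equation}\label{eq:WH}
\sum_k\nu(k)I\varphi(p+k)-I\varphi(p)=\E[\varphi(p+H)]-\varphi(p).
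\end{equation}
Moreover, for every $k\in\Z$,
\begin{equation}\label{eq:nu}
\nu(-k)-\ind{k=0}=\E[\omega(k+H)-\omega(k)].
\end{equation}
\end{lem}

\begin{proof}
The sum $\sum_k\nu(k)h_0(p+k-j)$ equals $h_0(p-j)$ if $j<p$, by harmonicity, and it equals $\P(H=j-p)$ if $j\ge p$. Summing against $\varphi(j)$ yields~\eqref{eq:WH}. The case $\varphi=1$ and the harmonicity of $h$ show that the total mass is $1$. For~\eqref{eq:nu}, take $\varphi(j)=\omega(j-m)$ with $m\ge1$ and $p-m=k$: then $I\varphi$ is the indicator of $\{m\}$.
\end{proof}

By~\eqref{eq:nu}, the sequence $\nu(-k)$ is eventually non-increasing, and it is non-increasing from $k=1$ on in the bipartite case. Put
\[\varphi_\lambda(x)=1-\ex^{-\lambda x}\qquad\text{and}\qquad\Phi(\lambda)=\E[\varphi_\lambda(H)].\]
By concavity, $1\wedge x\le\Phi(x\lambda)/\Phi(\lambda)\le1\vee x$, and the same holds for $\lambda\mapsto T(1/\lambda)$. Since $\E[\Phi(G/k)]=1-\E[(1+H/k)^{-3/2}]$, we deduce from~\eqref{eq:sing} and~\eqref{eq:nu} that
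\begin{equation}\label{eq:tail}
\nu(-k)=\frac{\sqrt{1+r}}{2\sqrt\pi}\,k^{-3/2}\,\E[\Phi(G/k)]\,(1+O(1/k)).
\end{equation}
Let $\mathcal F$ be the set of non-zero, concave, non-decreasing functions $\varphi:[0,\infty)\to[0,\infty)$. Uniformly in $\varphi\in\mathcal F$ and $m\ge1$,
\begin{equation}\label{eq:I}
I\varphi(m)\asymp\sqrt m\,\varphi(m)\qquad\text{and}\qquad I\varphi(m)=\frac{2\sqrt m}{\sqrt{\pi(1+r)}}\,\E[\varphi(mB)]+O(\varphi(m)).
\end{equation}
The first estimate holds because $\varphi(j)\ge\varphi(m)/2$ for $j\ge m/2$. In the second, the main term is $\int_0^m(\pi(1+r)(m-y))^{-1/2}\varphi(y)\d y$, and the contribution of $[j-1,j]$ differs from $h_0(m-j)\varphi(j)$ by $O(\varphi(m)(m-j+1)^{-3/2}+\varphi(j)-\varphi(j-1))$.

\begin{lem}\label{lem:PhiT}
We have $\Phi(1/p)\asymp T(p)$ for $p\ge1$. If $\q$ has a type, then $\Phi(1/p)/T(p)$ converges as $p\to\infty$.
\end{lem}

\begin{proof}
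By definition of $H$ we have $\Phi(\lambda)=\sum_{k\ge1}\nu(k)I\varphi_\lambda(k)$, so the first claim follows from~\eqref{eq:D} and~\eqref{eq:I}. If $\E[D]<\infty$, then $\E[H]<\infty$ and the ratio tends to $\E[H]/\E[D]$. Otherwise $pT(p)\to\infty$, so bounded values of $k$ are negligible, and~\eqref{eq:I} gives
\[\Phi(1/p)\sim h(P_0)\,\E[1-\ex^{-DB/(\un p)}]=h(P_0)\,\E[T(\un pG'/B)].\]
Here $G'$ is an independent $\mathrm{Gamma}(2)$ variable, for which $1-\ex^{-y}=\E[1\wedge(y/G')]$. We conclude by dominated convergence, since $\E[1/G']<\infty$.
\end{proof}

\subsection{The slowest algorithm}\label{sec:slowest}

Mark an edge $E$ of the initial boundary, and let $\zeta_\Alg$ be the first time at which it is no longer on the boundary. When we start from $\e_0$, we mark the side of $\Root$ which is not peeled first, so that $\{\Root\in\partial\e_n\}=\{\zeta_\Alg>n\}$.

Peeling $E$ removes it. Otherwise, if $P=p$, then $E$ lies $\un x$ edges to the left of the peel edge and $\un(p-x)$ edges to its right, for some $x\in\un^{-1}\Z\cap(0,p)$. A gluing which changes $P$ by $k$ removes the peel edge and the next $\un|k|-1$ edges on its side. Hence for $U=hf$ we have
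\[h(p)\,\E_p[f(P_1);\zeta_\Alg>1]=Q_xU(p):=\frac12\sum_k\nu(k)U(p+k)\big(\ind{k\ge-x}+\ind{k\ge x-p}\big).\]
The \emph{antipodal choice} is $x=\lfloor p/2\rfloor$. The \emph{antipodal algorithm} makes this choice whenever $p\ge2$. When $p=1$ it peels the edge other than $E$ if there is one.

\begin{prop}\label{prop:opt}
There exists $p_0$ such that for all $n$ and $p$, the probability $\P_p(\zeta_\Alg>n)$ is maximised by an algorithm which makes the antipodal choice whenever $P\ge p_0$. If $\q$ is bipartite, it is maximised by the antipodal algorithm.
\end{prop}

\begin{proof}
Put $U_0=h$ and $U_{n+1}(p)=\max_xQ_xU_n(p)$, an empty maximum being $0$. By induction, $\P_p(\zeta_\Alg>n)\le U_n(p)/h(p)$, with equality for an algorithm which always picks a maximiser. Each $U_n$ is non-negative and non-decreasing on $\Z$. Indeed, if $U$ is so, then $Q_xU(p)$ is non-decreasing in $p$ for fixed $x$, and the set of allowed values of $x$ grows with $p$.

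Fix such a function $U$ and $p\ge2$. If $x$ is not an integer, then $\lfloor x\rfloor$ and $\lceil x\rceil$ both do at least as well as $x$, and one of them is allowed. By symmetry we may thus restrict to integers $x\le p/2$. For $1\le x\le p/2-1$,
\[2\big(Q_{x+1}U(p)-Q_xU(p)\big)=\nu(-x-1)U(p-x-1)-\nu(x-p)U(x).\]
This is non-negative provided that $\nu(-k)\ge\nu(-k')$ whenever $2\le k\le p/2\le k'$. That condition always holds in the bipartite case. In general it holds for $p$ large, since $(\nu(-k))_{k\ge2}$ is positive, eventually non-increasing, and tends to $0$.
\end{proof}

The loss caused by the antipodal choice is
\[\K\varphi(p)=\frac12\Big(\sum_{m<\lfloor p/2\rfloor}+\sum_{m<\lceil p/2\rceil}\Big)\nu(m-p)I\varphi(m).\]

\begin{lem}\label{lem:kill}
There exists $C_0$ such that for all $\varphi\in\mathcal F$ and $p\ge4$,
\[\left|\frac{\K\varphi(p)}{\kappa\,\E[\Phi(Z/p)\varphi(pXB)]}-1\right|\le C_0\,p^{-1/2}.\]
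\end{lem}

\begin{proof}
By~\eqref{eq:tail} and~\eqref{eq:I}, the term of index $m\ge1$ equals
\[\frac1\pi(p-m)^{-3/2}\,\E[\Phi(G/(p-m))]\,\sqrt m\,\E[\varphi(mB)]+O\big(p^{-3/2}\Phi(1/p)\varphi(p)\big).\]
The main term is non-decreasing in $m\in[0,p/2]$ and is $O(p^{-1}\Phi(1/p)\varphi(p))$. Its sum thus differs by $O(p^{-1}\Phi(1/p)\varphi(p))$ from its integral, which is $\kappa\E[\Phi(Z/p)\varphi(pXB)]\asymp\Phi(1/p)\varphi(p)$.
\end{proof}

We now fix $p_0\ge4\vee4C_0^2$ as in Proposition~\ref{prop:opt}, and let $\mathcal C$ be the class of algorithms which make the antipodal choice whenever $P\ge p_0$. Call a step \emph{fatal} if it starts from some $p\ge p_0$ and decreases $P$ by more than $\lfloor p/2\rfloor$ on the left, or by more than $\lceil p/2\rceil$ on the right. Let $\zeta$ be the time at which the first fatal step is completed. The law of $(P,\zeta)$ does not depend on the algorithm. For $\Alg\in\mathcal C$ we have $\zeta_\Alg\le\zeta$, with equality if $P$ never goes below $p_0$.

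Let us record three facts. First, by~\eqref{eq:WH}, the function $V_\lambda=I\varphi_\lambda/h$ satisfies
\begin{equation}\label{eq:Vl}
\E_p[V_\lambda(P_1)]-V_\lambda(p)=\Phi(\lambda)\ex^{-\lambda p}/h(p).
\end{equation}
Since $0\le V_\lambda\le1$, the expected time spent by $P$ in any finite set is bounded uniformly in the starting point. In particular $P_n\to\infty$. Second, $\P_p(\zeta=1)=\K1(p)/h(p)\asymp1/t(p)$ for $p\ge p_0$, and therefore
\begin{equation}\label{eq:occ}
\sup_{p\ge1}\E_p\Big[\sum_{k<\zeta}\frac1{t(P_k)}\Big]<\infty.
\end{equation}
Third, $h(\cdot-j)\le h$ is $\nu$-harmonic above $j$ and vanishes elsewhere, so
\begin{equation}\label{eq:min}
\P_p(P_k>j\text{ for all }k)\ge h(p-j)/h(p).
\end{equation}
We write $\tau_M=\inf\{k\ge0:P_k\ge M\}$.

\subsection{Proof of Theorem~\ref{thm:exact}}

Let $\q$ have type $a\in(\frac32,\frac52]$, and put $\beta=a-\frac32$ and $\theta=a-1$. Then $T$ and $t$ are regularly varying with indices $-\beta$ and $\theta$. Evaluating the beta integral, we can write~\eqref{eq:ca} as $\psi(z)=0$, where
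\begin{equation}\label{eq:psi}
\psi(z)=\frac{\Gamma(z+\frac32)\Gamma(\beta-z)}{\Gamma(z)\Gamma(1-z)}-\frac{\Gamma(a)}\pi\int_0^{1/2}\frac{x^{z+1/2}}{(1-x)^a}\d x .
\end{equation}
For $a=\frac52$ this is the equation in the first part of the theorem. The next lemma is proved in Section~\ref{sec:Lamperti}.

\begin{lem}\label{lem:limit}
The function $\psi$ has a unique zero $c=c_a$ in $(0,\beta)$. As $p\to\infty$, the law of $\zeta/t(p)$ under $\P_p$ converges to that of a variable $\zeta_\infty$ with no atom, and $s^{c/\theta}\P(\zeta_\infty>s)$ has a limit in $(0,\infty)$ as $s\to\infty$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Take $\varphi(x)=x^c$ and $V=I\varphi/h$, so $V(p)\sim\E[B^c]p^c$ by~\eqref{eq:I}. All estimates below are uniform in $\Alg\in\mathcal C$.

\emph{Step 1: $V$ is almost harmonic.} On $\{k<\zeta_\Alg\}$, let $\Delta_k$ be the conditional expectation of $V(P_{k+1})\ind{k+1<\zeta_\Alg}-V(P_k)$ given the past and the peel edge. If $P_k=p\ge p_0$, then~\eqref{eq:WH} and Lemma~\ref{lem:kill} give
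\[h(p)\Delta_k=\E[(p+H)^c-p^c]-\K\varphi(p)=p^c\big(\E[\Xi(H/p)]+O(p^{-1/2}T(p))\big),\]
where
\[\Xi(y)=(1+y)^c-1-\frac{\E[B^c]}\pi\int_0^{1/2}x^{c+1/2}\big((1-x)^{-3/2}-(1-x+y)^{-3/2}\big)\d x.\]
If $P_k<p_0$, then $\Delta_k$ is bounded, since $\E[H^c]<\infty$. In all cases,
\begin{equation}\label{eq:drift}
|\Delta_k|\lesssim\frac{\varepsilon(P_k)P_k^c}{t(P_k)},\qquad\text{where}\qquad\varepsilon(p)=\frac{|\E[\Xi(H/p)]|}{T(p)}+p^{-1/2}.
\end{equation}
We claim that $\varepsilon(p)\to0$. We have $|\Xi'(y)|\lesssim(1+y)^{c-1}$ and $\E[B^c]=\Gamma(1+c)\Gamma(\frac32)/\Gamma(c+\frac32)$. If $\beta<1$, two beta integrals give
\[\frac1{\Gamma(1-\beta)}\int_0^\infty\Xi'(y)y^{-\beta}\d y=\frac{\Gamma(1+c)}{\Gamma(c+\frac32)}\,\psi(c)=0.\]
If $\beta=1$, the same identity holds with $\Xi'(0)$ on the left, so $|\Xi'(y)|\lesssim y$. Now
\begin{equation}\label{eq:Xi}
\E[\Xi(H/p)]=\int_0^\infty\Xi'(y)\P(H>py)\d y.
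\end{equation}
By Lemma~\ref{lem:PhiT} and the Tauberian theorem, $\P(H>py)/\Phi(1/p)$ tends to $y^{-\beta}/\Gamma(1-\beta)$, which is $0$ when $\beta=1$. Since $\P(H>x)\lesssim T(x)$, Potter's bounds allow dominated convergence, and the claim follows.

\emph{Step 2: reaching a large perimeter.} Put
\[A_\Alg(M)=\E[V(P_{\tau_M});\tau_M<\zeta_\Alg]=V(P_0)+\E\Big[\sum_{k<\tau_M\wedge\zeta_\Alg}\Delta_k\Big]\quad\text{and}\quad A(M)=\sup_{\Alg\in\mathcal C}A_\Alg(M).\]
Then $A(M)$ is finite by~\eqref{eq:occ} and~\eqref{eq:drift}. It is positive, because the antipodal algorithm may reach level $M$ by revealing only faces of degree at least $3$. We have $\P(\tau_M<\zeta_\Alg)\lesssim M^{-c}A_\Alg(M)$. Applying~\eqref{eq:occ} after time $\tau_M$, we get for $M\le M'\le2M$,
\[|A_\Alg(M')-A_\Alg(M)|\lesssim\delta(M)A_\Alg(M),\qquad\text{where}\qquad\delta(M)=M^{-c}\max_{p\le2M}\varepsilon(p)p^c.\]
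Hence $A(M')/A(M)=1+O(\delta(M))$. As $\delta(M)\to0$, the function $A$ is slowly varying. It converges to a positive finite limit if $\sum_j\delta(2^j)<\infty$, which we now check in the two cases where an equivalent is claimed.

If $\E[D]<\infty$, then $T(p)\asymp1/p$ and $|\Xi(y)|\lesssim y^2\wedge y^c$. Thus $\delta(M)\lesssim M^{-c}\E[H^c(H\wedge M)]+M^{-c/2}$, and $\sum_j\delta(2^j)\lesssim\E[H]+1<\infty$.

Suppose next that $\beta<1$ and $\P(D>x)=C'x^{-\beta}(1+O(x^{-\eta}))$. We have $\P(H\ge l)=\sum_{k\ge l}\nu(k)h(k-l+1)$ and $h(k-l+1)/h(k+P_0)=\P(kB\ge l)+O(k^{-1/2})$. With~\eqref{eq:D}, this gives $\P(H>x)=C''x^{-\beta}+O(x^{-\beta-\eta'})$ for all $x>0$ and some $\eta'\in(0,1-\beta)$. By~\eqref{eq:Xi}, the function $\varepsilon$ decays polynomially, and so does $\delta$.

\emph{Step 3: from perimeter to time.} Let $f$ be either $t$ or $1/T$; both are regularly varying with index larger than $c$. Using~\eqref{eq:occ} after each time $\tau_{2^j}$, we obtain
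\begin{equation}\label{eq:dyadic}
\E\Big[\sum_{k<\tau_M\wedge\zeta_\Alg}\frac{f(P_k)}{t(P_k)}\Big]\lesssim\sum_{1\le 2^j\le M}f(2^j)2^{-jc}A(2^j)\lesssim f(M)M^{-c}A(M).
\end{equation}
Fix $0<2\epsilon<\rho<\frac12$, and put $M=\epsilon p_n$, $L=\rho p_n$ and $w_n=A(p_n)p_n^{-c}$. We take $n$ large in terms of $\epsilon$ and $\rho$. By~\eqref{eq:dyadic} with $f=t$ and Markov's inequality,
\[\P(\tau_M\wedge\zeta_\Alg>\rho n)\lesssim\rho^{-1}\epsilon^{\theta-c}w_n.\]
For $p<M$, formula~\eqref{eq:D} gives $h(p)\E_p[V(P_1);P_1>L]\lesssim\E[D^c;D>L/2]\lesssim L^cT(L)$. As $h\asymp tT$, we deduce from~\eqref{eq:dyadic} with $f=1/T$ that
\[\E[V(P_{\tau_M});\tau_M<\zeta_\Alg,\,P_{\tau_M}>L]\lesssim(\epsilon/\rho)^{\beta-c}A(p_n).\]
In particular, $\P(\tau_M<\zeta_\Alg,\,P_{\tau_M}>L)\lesssim\rho^{-c}(\epsilon/\rho)^{\beta-c}w_n$. Finally, $\P_m(\zeta_\Alg\ne\zeta)\to0$ as $m\to\infty$ by~\eqref{eq:min}. Lemma~\ref{lem:limit} thus provides $C_*\in(0,\infty)$ such that for $m\in[M,L]$ and $n'\in[(1-\rho)n,n]$,
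\[\P_m(\zeta_\Alg>n')=(C_*+o_\rho(1))V(m)p_n^{-c},\]
where $o_\rho(1)$ is bounded by a function of $\rho$ alone which vanishes at $0$.

The event $\{\zeta_\Alg>n\}$ contains $\{\zeta_\Alg-\tau_M>n\}$, and is contained in $\{\zeta_\Alg-\tau_M>(1-\rho)n\}\cup\{\tau_M\wedge\zeta_\Alg>\rho n\}$. The Markov property at $\tau_M$ and the last three displays give
\[\big|\P(\zeta_\Alg>n)-C_*A_\Alg(M)p_n^{-c}\big|\le\big(o_\rho(1)+C_\rho\,\epsilon^{\beta-c}\big)w_n.\]
We take the supremum over $\mathcal C$, use $A(M)\sim A(p_n)$, and let $n\to\infty$, then $\epsilon\to0$, then $\rho\to0$. By Proposition~\ref{prop:opt},
\[\su_n\sim C_*A(p_n)p_n^{-c}.\]
The sequence $p_n$ is regularly varying with index $1/\theta$, and it is equivalent to a constant times $n^{1/\theta}$ in the two special cases of Step~2. This proves the claims on $\su_n$. For the antipodal algorithm, the same proof applies with $A_\Alg$ in place of $A$.
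\end{proof}

\subsection{The exponent and the Lamperti representation}\label{sec:Lamperti}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
By~\eqref{eq:nu}, the characteristic function $\hat\nu$ of $\nu$ satisfies
\[1-\hat\nu(y)=(1-\E[\ex^{iyH}])\sqrt{(1-\ex^{-iy})(1+r\ex^{-iy})}.\]
Since $\Phi(\lambda/p)/\Phi(1/p)\to\lambda^\beta$, the sum of a Poisson number, of mean $1/\Phi(1/p)$, of copies of $H/p$ converges to the law with Laplace transform $\exp(-\lambda^\beta)$. Hence $(1-\E[\ex^{iyH/p}])/\Phi(1/p)\to(-iy)^\beta$, and for some $C>0$,
\[t(p)(1-\hat\nu(y/p))\longrightarrow C(-iy)^\beta(iy)^{1/2}.\]
The function $(-iy)^\beta(iy)^{1/2}$ is the exponent of the strictly $\theta$-stable process with positivity parameter $\beta/\theta$. Let $\Upsilon$ be this process started from $1$ and conditioned to stay positive. By the invariance principle for conditioned walks~\cite[Theorem~1.1]{CarCha}, the process $(P_{\lfloor st(p)\rfloor}/p)_{s\ge0}$ under $\P_p$ converges to $(\Upsilon_{Cs})_{s\ge0}$ for the Skorokhod topology. Almost surely, $\Upsilon$ is bounded away from $0$ and has no jump with $\Upsilon_s/\Upsilon_{s-}=\frac12$. It follows that $\zeta/t(p)$ converges in law to $\zeta_\infty=J/C$, where $J=\inf\{s:\Upsilon_s<\Upsilon_{s-}/2\}$. The law of $J$ has no atom, because $\Upsilon$ has no fixed time of discontinuity.

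Let $\xi$ be the L\'evy process in the Lamperti representation of $\Upsilon$. Its L\'evy measure has density $\pi^{-1}\Gamma(a)\ex^{3y/2}(1-\ex^y)^{-a}$ on $(-\infty,0)$, and $\ln\E[\ex^{z\xi_1}]$ is the first term of~\eqref{eq:psi} for $0\le z<\beta$. For these formulas see~\cite{CabCha},~\cite[Theorem~1]{KuzPar} and~\cite[Chapter~5]{KypPar}, as well as~\cite{CKP} for $\beta=1$. If $S$ is the time of the first jump of $\xi$ smaller than $-\ln2$, then
\[J=\int_0^S\ex^{\theta\xi_s}\d s\qquad\text{and}\qquad\E[\ex^{z\xi_1};S>1]=\ex^{\psi(z)}.\]
Thus $\psi$ is convex and $\psi(0)<0$. Also $\psi(\beta-)>0$: this limit is infinite if $\beta<1$, and it is at least $\Gamma(\frac52)(1-\frac1\pi)$ if $\beta=1$. So $\psi$ has a unique zero $c\in(0,\beta)$.

We finish as Rivero does for exponential functionals in~\cite{Riv}. We have $J=J_0+NJ'$, where $J_0=\int_0^{1\wedge S}\ex^{\theta\xi_s}\d s>0$, $N=\ex^{\theta\xi_1}\ind{S>1}$, and $J'$ is a copy of $J$ independent of $(J_0,N)$. With $\alpha=c/\theta$ we have $\E[N^\alpha]=1$. As $\psi$ is finite beyond $c$, we have $\E[N^\alpha\ln^+N]<\infty$, and $\E[J_0^\alpha]<\infty$ by Doob's inequality. The law of $\ln N$ given $N>0$ is non-arithmetic. Under these conditions, Goldie's theorem~\cite[Theorem~4.1]{Gol} states that $s^\alpha\P(J>s)$ converges to $\E[(J_0+NJ')^\alpha-(NJ')^\alpha]/(\alpha\E[N^\alpha\ln N])\in(0,\infty)$.
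\end{proof}

\section{Arbitrary critical weights}\label{sec:general}

We now make no assumption on $T$. We work with the Green function
\[g(p)=\frac1{h(p)}\E[\#\{k<\zeta:P_k=p\}].\]
Put $R(\lambda)=\E[V_\lambda(P_\zeta)]$, where $V_\lambda(P_\infty)=\lim_nV_\lambda(P_n)=1$. Summing~\eqref{eq:Vl} up to time $\zeta$, and also decomposing according to the first fatal step, we get
\begin{equation}\label{eq:Green}
R(\lambda)=V_\lambda(P_0)+\Phi(\lambda)\sum_{p\ge1}g(p)\ex^{-\lambda p}=\P(\zeta=\infty)+\sum_{p\ge p_0}g(p)\K\varphi_\lambda(p).
\end{equation}
We have $\Phi(\lambda)\ex^{-\lambda p}\le\Phi(1/p)$, and $\sum_pg(p)\Phi(1/p)<\infty$ by~\eqref{eq:occ}. So $R(\lambda)\to0$ as $\lambda\to0$, and \emph{$\zeta$ is almost surely finite}. This argument applies to any starting point.

\subsection{The upper bound}

Let $W$ be a copy of $XB$ independent of $(B,G,X)$, and let $\Ex$ be a standard exponential variable. The following inequality replaces regular variation.

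\begin{lem}\label{lem:key}
Let $F$ and $\Theta$ be positive non-decreasing functions on $(0,\infty)$ such that $F(\lambda)/\lambda$ and $\Theta(\lambda)/F(\lambda)^\kappa$ are non-increasing. Then
\[\E[F(Z)\Theta(ZW)]\ge\E[F(\Ex)\Theta(\Ex)].\]
\end{lem}

\begin{proof}
We may take $\Ex=GB$. Condition on $G$, and put $Y=W/(1-X)\in(0,1)$ and $f(u)=(\Theta(Gu)/\Theta(G))^{1/\kappa}$ for $u\in(0,1]$. Then $f$ is non-decreasing, $f(u)/u$ is non-increasing, and $u\le F(Gu)/F(G)\le f(u)\le1$. As $F(Z)\ge F(G)$, it suffices to show that
\begin{equation}\label{eq:goal}
\E[1-f(Y)^\kappa]\le\E[1-f(B)^{1+\kappa}].
\end{equation}
Comparing densities, we see that $2X$ stochastically dominates the law $\mathrm{Beta}(\frac32,1)$. Hence $\E[X]\ge\frac3{10}$, and $2W$ dominates the law $\mathrm{Beta}(1,\frac32)$, whose density is at most $\frac32$. So for $u\in[0,1]$,
\[\P(Y\le u)\le3u\,\E[1-X]\le\tfrac{21}{10}u,\qquad\text{while}\qquad\P(B<u)=1-\sqrt{1-u}\ge\tfrac12u.\]
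For $v\in(0,1)$ let $\ell(v)=\sup\{u:f(u)<v\}$, with $\sup\varnothing=0$. The ratio $\ell(v)/v$ is non-decreasing: if $f(u)<v$ and $1<s<1/v$, then $su<1$ and $f(su)<sv$. Put $\Lambda=\int_0^1(1+\kappa)v^\kappa\frac{\ell(v)}v\d v$. Then
\begin{align*}
\E[1-f(Y)^\kappa]&=\int_0^1\kappa v^{\kappa-1}\P(f(Y)<v)\d v\le\frac{21}{10}\cdot\frac\kappa{1+\kappa}\,\Lambda,\\
\E[1-f(B)^{1+\kappa}]&\ge\frac{1+\kappa}2\int_0^1v^{1+\kappa}\frac{\ell(v)}v\d v\ge\frac12\cdot\frac{1+\kappa}{2+\kappa}\,\Lambda.
\end{align*}
The last inequality holds because the density $(2+\kappa)v^{1+\kappa}$ stochastically dominates $(1+\kappa)v^\kappa$. Since $\frac18<\kappa<\frac17$, the first coefficient is less than $\frac{21}{80}$ and the second is more than $\frac9{34}>\frac{21}{80}$. This proves~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:univ}]
For $p\ge p_0$ put $\eta_p=1-C_0p^{-1/2}\ge\frac12$ and
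\[\mu_p=\kappa\,\eta_p\,g(p)\,\E[\Phi(Z/p)]\asymp g(p)T(p)\asymp\P(P_{\zeta-1}=p).\]
Our main task is to prove that for $N\ge p_0$,
\begin{equation}\label{eq:main}
\Sigma_N:=\sum_{p>N}\mu_p\lesssim T(N)^\sigma.
\end{equation}
Let $\chi(y)=\E[1-\ex^{-yW}]$. The conditional expectations of $\Phi(Z/p)$ and of $\varphi_\lambda(pXB)$ given $X$ are non-decreasing in $X$, hence positively correlated. So~\eqref{eq:Green} and Lemma~\ref{lem:kill} give
\begin{equation}\label{eq:super}
R(\lambda)\ge\sum_{p\ge p_0}\mu_p\,\chi(\lambda p).
\end{equation}
We shall compare $\mu$ with a sequence which satisfies a reverse inequality.

\emph{Step 1: the function $F$.} The function $v(\lambda)=V_\lambda(P_0)$ is concave, non-decreasing and at most $1\wedge P_0\lambda$. So $v\le C_1\Phi$ for some constant $C_1$, and the derivative of $\lambda v(\lambda)/\Phi(\lambda)$ is at most $2v/\Phi\le2C_1$. Define a bounded non-decreasing function $F$ by
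\[\frac1{F(\lambda)}=2C_1+\sum_{p<p_0}g(p)+\sum_{p\ge p_0}g(p)\ex^{-\lambda p}.\]
By~\eqref{eq:Green},
\[\frac\lambda{F(\lambda)}=\frac{\lambda}{\Phi(\lambda)}R(\lambda)+\Big(2C_1\lambda-\frac{\lambda v(\lambda)}{\Phi(\lambda)}\Big)+\lambda\sum_{p<p_0}g(p)(1-\ex^{-\lambda p}).\]
The three terms are non-negative and non-decreasing. Hence $F(\lambda)/\lambda$ is non-increasing and $FR\le\Phi$. Since $\Sigma_N\lesssim R(1/N)$ by~\eqref{eq:super}, we get
\begin{equation}\label{eq:FS}
F(1/N)\,\Sigma_N\lesssim T(N).
\end{equation}
If $F(0+)>0$ this already implies~\eqref{eq:main}, so we assume that $F(0+)=0$.

\emph{Step 2: the function $\Theta$.} Define $\Theta>0$ by $\Theta(1)=1$ and
\begin{equation}\label{eq:Theta}
\Theta'(\lambda)=\kappa\,\Theta(\lambda)F(\lambda)\sum_{p\ge p_0}\eta_p\,g(p)\,p\,\ex^{-\lambda p}.
\end{equation}
Without the factors $\eta_p$, this equation is solved by $F^\kappa$. So $\ln(\Theta/F^\kappa)$ is non-increasing, and its total variation is
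\[\kappa C_0\sum_{p\ge p_0}p^{-1/2}g(p)\E[F(\Ex/p)]\lesssim\sum_{p\ge p_0}p^{-1/2}g(p)F(1/p).\]
This is finite, because the definition of $F$ gives $\sum_{M\le p<2M}g(p)F(1/p)\le\ex^2$ for $M\ge p_0$. Thus $\Theta\asymp F^\kappa$, and $\Theta(0+)=0$. Put
\[\mu^\circ_p=\kappa\,\eta_p\,g(p)\,\E[(F\Theta)(\Ex/p)].\]
Integrating~\eqref{eq:Theta}, and using that $F\Theta$ is non-decreasing, we find
\[\Theta(\lambda)=\kappa\sum_{p\ge p_0}\eta_p\,g(p)\,\E[(F\Theta)(\Ex/p);\Ex\le\lambda p]\le\sum_{p\ge p_0}\mu^\circ_p(1-\ex^{-\lambda p}).\]
As $(F\Theta)(\lambda)/\lambda^2$ is non-increasing, each term of the first sum with $\lambda p\ge1$ is of order $\mu_p^\circ$. We conclude that
\begin{equation}\label{eq:sub}
\E[\Theta(\lambda W)]\le\sum_{p\ge p_0}\mu^\circ_p\,\chi(\lambda p)\qquad\text{and}\qquad\sum_{p>N}\mu^\circ_p\lesssim F(1/N)^\kappa.
\end{equation}

\emph{Step 3: comparison.} Let $b_j=\E[\Phi(Z/j)]/\E[(F\Theta)(\Ex/j)]$, so that $\mu_j=b_j\mu_j^\circ$. Let $b\le b_{p_0}$ be the minimum of $b_j$ over $p_0\le j\le N$, attained at $j=p$ say. By~\eqref{eq:super} and~\eqref{eq:sub},
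\[R(\lambda)-b\,\E[\Theta(\lambda W)]\ge\sum_{j>N}(\mu_j-b\mu_j^\circ)\chi(\lambda j).\]
We multiply by $F(\lambda)$, set $\lambda=Z/p$ and take expectations. By the inequality $FR\le\Phi$ and Lemma~\ref{lem:key}, applied to $F(\cdot/p)$ and $\Theta(\cdot/p)$, the left-hand side becomes at most
\[\E[\Phi(Z/p)]-b\,\E[(F\Theta)(\Ex/p)]=0.\]
On the right-hand side, $\E[F(Z/p)\chi(jZ/p)]\asymp F(1/p)$ uniformly in $j\ge p$. The upper bound follows from $F(Z/p)\le(1\vee Z)F(1/p)$, and the lower bound by restricting to $Z\ge1$. Therefore
\[\Sigma_N\lesssim b\sum_{j>N}\mu_j^\circ\lesssim F(1/N)^\kappa.\]
Together with~\eqref{eq:FS}, this gives $\Sigma_N^{1+\kappa}\lesssim T(N)^\kappa$, which is~\eqref{eq:main}.

\emph{Step 4: from perimeter to time.} Take $N=p_n$ with $n$ large. By Proposition~\ref{prop:opt} and Markov's inequality,
\[\su_n\le\P(\zeta>n)\le\P(\tau_N<\zeta)+\frac1n\sum_{p<N}h(p)g(p).\]
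By~\eqref{eq:min}, after time $\tau_N$ the perimeter stays above $N/2$ forever with probability bounded below. Since $\zeta<\infty$, we get $\P(\tau_N<\zeta)\lesssim\P(P_{\zeta-1}>N/2)\lesssim T(N)^\sigma$. Also,~\eqref{eq:main} gives $\sum_{M\le p<2M}h(p)g(p)\lesssim\sqrt M\,T(M)^{\sigma-1}$. Summing over dyadic $M\le N$, we obtain $\sum_{p<N}h(p)g(p)\lesssim\sqrt N\,T(N)^{\sigma-1}=nT(N)^\sigma$.
\end{proof}

\subsection{Optimality and application}

In the lower bounds below, $\Alg$ is the antipodal algorithm. Let $K\ge2p_0$ and $p\ge Kp_n$. By~\eqref{eq:min}, under $\P_p$ the perimeter stays above $Kp_n/2$ forever with probability bounded below independently of $K$. The probability that it does so and that $\zeta\le n$ is $\lesssim n/t(Kp_n/2)\lesssim K^{-1/2}$. Fixing $K$ large enough, we deduce that for every $\q$,
\begin{equation}\label{eq:lower}
\su_n\ge\P(\zeta_\Alg>n)\gtrsim\P(\tau_{Kp_n}<\zeta_\Alg).
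\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{thm:univ}]
Let $\q$ have type $\frac32$, so that $\Phi$ is slowly varying at $0$. Then $\K1(p)\sim\kappa\Phi(1/p)$ by Lemma~\ref{lem:kill}, and $\P(H>x)\sim\Phi(1/x)$ by the Tauberian theorem. As $\Phi$ is continuous and increasing, the law of $\Phi(1/H)/\Phi(1/p)$ given $H>p$ converges to the uniform law on $(0,1)$.

Fix $s\in(\sigma,1)$. Then $1/(1-s)>1+\kappa$, so there is $\epsilon\in(0,1)$ with $\int_0^1(u\vee\epsilon)^{-s}\d u-1>\kappa$. Given $M$, put
\[\varphi(x)=\big(\Phi(1/x)\vee\epsilon\Phi(1/M)\big)^{-s}\qquad\text{and}\qquad V=I\varphi/h.\]
These functions do not depend on $M$ on $[1,M]$. For $p<M$ we have $\K\varphi(p)\le\varphi(p)\K1(p)$, and
\[\E[\varphi(p+H)]-\varphi(p)\ge\varphi(p)\,\E\Big[\Big(\frac{\Phi(1/H)}{\Phi(1/p)}\vee\epsilon\Big)^{-s}-1\,;H>p\Big].\]
So there is $p'\ge p_0$, independent of $M$, such that the left-hand side exceeds $\K\varphi(p)$ for all $p\in[p',M)$. By~\eqref{eq:WH}, the process $V(P_k)\ind{k<\zeta_\Alg}$, stopped when $P$ leaves $[p',M)$, is a bounded submartingale. Since $V\le\varphi$, we get for $p\in[p',M)$,
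\[V(p)\le\varphi(p')+(\epsilon\Phi(1/M))^{-s}\,\P_p(\tau_M<\zeta_\Alg).\]
Now $V(p)\gtrsim\Phi(2/p)^{-s}$, which tends to infinity, and $D$ is unbounded. We can thus fix $p\ge p'$ in the support of $P_1$ with $V(p)\ge\varphi(p')+1$ for all $M>p$. It follows that $\P(\tau_M<\zeta_\Alg)/T(M)^s$ is bounded below. By~\eqref{eq:lower}, so is $\su_n/T(p_n)^s$. As $s>\sigma$ is arbitrary, $\su_n=T(p_n)^{\sigma+o(1)}$.

It remains to note that weights of type $\frac32$ exist. Let $(\gamma_k)_{k\ge2}$ be a law with a slowly varying tail. Define $z$ by $1/z=1-\sum_k\gamma_k/k$, and let $q_{2k}=\gamma_kz^{1-k}/\big(k\binom{2k-1}k\big)$, all other weights being zero. This sequence is admissible and critical by the criterion of~\cite{MM}. It has $\nu(k-1)=q_{2k}(4z)^{k-1}$, so~\eqref{eq:D} gives $\P(D=2k)=\gamma_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:appli}]
By Proposition~\ref{prop:opt}, under any algorithm, a given edge on a boundary of length $\un p$ remains there for $n$ more steps with probability at most $\P_p(\zeta>n)$. We saw after~\eqref{eq:Green} that this tends to $0$. So almost surely every edge of every $\partial\e_k$ eventually leaves the boundary, and by then the face behind it has been discovered. The dual of $\Map$ is connected, hence the whole map is discovered.

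If $\E[D^\varepsilon]<\infty$ for some $\varepsilon\in(0,1]$, then $T(p)=O(p^{-\varepsilon})$, and Theorem~\ref{thm:univ} gives $\su_n=O(n^{-2\varepsilon\sigma/3})$. Conversely, since $P_1=D/\un$ and $p_n\le n^2$, the bound~\eqref{eq:lower} gives $\P(D\ge2Kn^2)\lesssim\su_n$. A polynomial decay of $\su_n$ thus forces $D$ to have a finite moment of positive order.
\end{proof}

\end{document}
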